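# Learning Unambiguous Context-Free Grammars Is Cryptographically Hard

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that unambiguous context-free grammars cannot be learned in polynomial time from membership and equivalence queries, however the learner represents its hypotheses. The only assumption is that pseudorandom functions exist in NC¹. The hard languages are disjoint unions of polynomially many deterministic pushdown languages.

The classical hardness theorem for context-free grammars, due to Angluin and Kharitonov, comes from ambiguous finite automata. Unambiguous finite automata are learnable, so that argument does not reach unambiguous grammars.

For deterministic pushdown automata (DPDAs) we also prove an unconditional bound. A learner that conjectures DPDAs needs exponentially many queries or an exponentially large hypothesis, even when it receives shortest counterexamples. Thus the recent polynomial-time algorithm for one-counter automata has no analogue for two stack symbols.

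## 1 Introduction

An active learner identifies a language by asking whether chosen words belong to it and whether a hypothesis is correct. Angluin [1] showed that finite automata can be learned in this way in polynomial time. A long-standing aim has been to do the same for the context-free languages used in parsing, where every word has a single parse. Mathew, Penelle and Sreejith [14] recently achieved this for deterministic one-counter automata, given minimal counterexamples. We ask how much further one can go.

#### Our contribution

Our main result rules out unambiguous grammars. It places no restriction on hypotheses, since the learner only has to predict the label of a random word.

**Theorem 1.** *Assume that there are pseudorandom functions in NC¹. For every constant $d$, no algorithm running in time $S^d$ predicts unambiguous context-free grammars of size at most $S$ over $\{0,1\}$ with advantage $S^{-d}$, given random examples and membership queries.*

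*This holds even if the target is a disjoint union of at most $S$ languages of DPDAs of size at most $S$, and its words and the examples all have one known length $m\le S$.*

**Corollary 2.** *Under the same assumption, no polynomial-time algorithm learns unambiguous grammars from membership and equivalence queries, for any class of hypotheses that can be evaluated in polynomial time. For context-free hypotheses, this remains true with shortest counterexamples.*

Our second result concerns a single deterministic automaton, in the query model of [14]. We read "minimal" as "of minimal length", with ties broken by the teacher.

**Theorem 3.** *There is a constant $\eta>0$ such that the following holds for all large $N$. Take any randomised, computationally unbounded learner that conjectures DPDAs. There are a target DPDA and a teacher giving shortest counterexamples such that, with probability at least $1-(2/e)^N$, the learner cannot succeed without exceeding $2^N$ queries or conjecturing a DPDA of size at least $2^{\eta N}$. Until then, all counterexamples have length $O(N^3)$.*

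*The target is real-time and one-turn, has $O(N^4)$ states, and uses two stack symbols besides the bottom marker.*

Neither theorem covers a single DPDA learned with unrestricted hypotheses. We leave that case open.

#### Literature review

Polynomial-time learners for context-free languages restrict the target or strengthen the teacher. Ishizaka [12] learns simple deterministic languages using general grammars as hypotheses. Clark [7] learns grammars whose nonterminals describe congruence classes. Sakakibara [17] learns arbitrary grammars from queries about the shapes of parse trees.

The closest negative result is that of Angluin and Kharitonov [3]. Building on [13, 16], they proved cryptographic hardness, with membership queries, for nondeterministic finite automata and hence for context-free grammars. Attias, Reyzin, Srebro and Vardi [4] recently obtained such a result for regular expressions. Ambiguity is essential for finite automata, because unambiguous ones can be learned as multiplicity automata [6]. To our knowledge, no representation-independent hardness result with membership queries was known for unambiguous grammars.

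We borrow the idea of repeating the input from [16], and that of accepting all inconsistent words from [3]. Letting two pushdown automata share the verification of one word goes back to Hartmanis [9]. The new step is to count each inconsistent word exactly once. The adversary in Theorem 3 follows the approximate-fingerprint and certificate methods of [2, 10].

#### Organisation

Section 2 fixes the definitions, and Section 3 explains the main construction informally. Section 4 introduces its combinatorial core, a pair of stack walks that merge at the first error. Section 5 proves Theorem 1 and Corollary 2. Section 6, which is independent of Sections 3–5, proves Theorem 3. Section 7 concludes.

## 2 Preliminaries

We write $w^R$ for the reversal of $w$, and $x[i]$ for the $i$-th entry of a word or vector $x$.

### 2.1 Pushdown automata and grammars

A *DPDA* has a set $Q$ of states and a stack alphabet $\Gamma$. A move reads a letter or $\varepsilon$, changes the state, and replaces the top stack symbol by at most two symbols. For each state and top symbol, there is either one $\varepsilon$-move and no other move, or at most one move per letter. A word is accepted if the automaton can read it and reach a final state. The *size* is $|Q||\Gamma|$.

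A DPDA is *real-time* if it has no $\varepsilon$-moves. It is *one-turn* if its stack never grows after it has shrunk.

A grammar is *unambiguous* if no word has two parse trees. Its size is the total length of its productions. We use two standard conversions, both polynomial in the size of the automaton and of its input alphabet.

**Proposition 4** ([11, Chapters 6–7]). *A pushdown automaton that rejects $\varepsilon$ has an equivalent grammar in Chomsky normal form. A DPDA accepting by empty stack has an equivalent unambiguous grammar.*

### 2.2 Active learning paradigm

A *membership query* asks whether a word is in the target. An *equivalence query* submits a hypothesis and receives either "yes" or a word that the hypothesis misclassifies. The learner succeeds when it receives "yes". Polynomial time is measured in the size of the target and the length of the longest counterexample so far.

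A *predictor* [3] is given $S$ and $m$. It may ask membership queries and draw labelled examples from a distribution on words of length $m$. It then receives a fresh word from that distribution and guesses its label. It has *advantage* $\epsilon$ if, for every target and distribution, it is right with probability at least $1/2+\epsilon$.

### 2.3 Pseudorandom functions

A keyed family $F_k:\{0,1\}^\kappa\to\{0,1\}$ is *pseudorandom* if no probabilistic polynomial-time algorithm with oracle access distinguishes it from a random function with non-negligible advantage. We assume such a family in which each $F_k$ has a circuit of fan-in two and depth $O(\log\kappa)$. Naor and Reingold [15] construct one from the hardness of factoring Blum integers, and another from the decisional Diffie–Hellman assumption.

By Barrington's theorem [5], each $F_k$ then has a *branching program* of width five and length $P$, where $P=P(\kappa)\ge\kappa$ is a fixed polynomial. Each of its $P$ instructions reads one input bit and updates a five-valued register. The final value of the register determines the output.

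## 3 Discussion

### 3.1 Ambiguity in the known reduction

Given $P$ copies of $y$, a finite automaton can compute $F_k(y)$ by executing one instruction on each copy. Membership queries expose this automaton, because the learner can submit copies that disagree. The remedy is to accept all such words.

A nondeterministic automaton does so by guessing a disagreement, so a word with several disagreements has several accepting runs. Guessing the *first* disagreement would require a check that all earlier copies agree. One stack cannot do this: a copy that is compared with its predecessor is no longer available for comparison with its successor.

### 3.2 Overview: the construction

1. *Two walks.* Two stack processes read the same sequence of copies. At each copy, one of them compares it with its stack while the other pushes it.

2. *Merging at the first error.* A walk that sees a mismatch switches to the role of the other. At the first error, it can rebuild the other walk's stack from spare copies, and the two behave identically afterwards. Exactly one walk therefore switches an odd number of times. This walk supplies the unique parse.

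3. *Growing the data.* The spare copies must be trustworthy. We introduce $y$ one letter at a time, and check each new letter in the finite control until it has been stored deep enough in the stack. A switch may spoil this process, at the cost of keeping one more letter in the control.

4. *Halting.* A single change in the data could cause many later mismatches against old copies. The walks halt at a mismatch that is not a fresh change. Every switch can then be charged to a separate change.

5. *Hashing.* The grammar can afford only a constant number $B$ of switches. Words with more than $B$ changes are caught, with high probability, by secret hash functions. Caught words are accepted like all other inconsistent words, so the answers do not reveal the hash functions.

The grammar has size $q^{O(B)}$, where $q$ is polynomial in $\kappa$. It mishandles any fixed word with probability at most $q^{-B^2}$. Taking $B$ large defeats any polynomial-time learner.

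## 4 Preliminary results

Fix an integer $B\ge1$, put $C=B^2$, and let $\kappa$ be large compared with $B$. Let $q$ be the power of two with $P\le q<2P$, and let $\Omega=\{0,\dots,q-1\}$.

We work over $\Omega$ and identify each letter with its binary code of length $\log_2q$. Since $C\log_2q\le\kappa$, a vector $y\in\Omega^C$, padded with zeros, is an input to $F_k$.

### 4.1 Blocks, epochs and breaks

A *block* consists of $C$ letters, one for each *column* $1,\dots,C$. Odd-numbered blocks list the columns in increasing order, and even-numbered blocks in decreasing order.

Blocks are grouped into $C+1$ consecutive *epochs*, and the position of a block determines its *type*. Put $R_c=4^{C-c}(P+1)$.

- For $c\le C$, epoch $c$ has $2R_c$ blocks of type $0$ followed by $R_c$ blocks of type $1$.
- Epoch $C+1$ has $P$ blocks of type $0$.

Exactly $R_c-1$ blocks follow epoch $c$, and there are $T=4^C(P+1)-1$ blocks in total. For large $\kappa$ we have $(T+1)C^2\le q^2$. Let $e(j)$ be the epoch of block $j$.

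**Definition 5.** A word of $T$ blocks is *well formed* if, for every $c\le C$, all blocks of epoch $c$ have the same letter $y_c$ in column $c$, and $0$ in every column beyond $c$. Write $y=(y_1,\dots,y_C)$.

The *content* $x_j\in\Omega^C$ of block $j$ agrees with that block in the columns $c\le e(j)$, and has $x_j[c]=y_c$ for $c>e(j)$. Put $x_0=y$.

Block $j$ is a *break* if $x_j\ne x_{j-1}$. A well-formed word is *valid* if it has no break, and *invalid* otherwise.

Each $y\in\Omega^C$ has exactly one valid word, which we denote by $w_y$.

**Remark 6.** The contents $x_{j-1}$ and $x_j$ both equal $y_c$ in every column $c\ge e(j)$. Their entries in the columns $c<e(j)$ are written explicitly in blocks $j-1$ and $j$.

### 4.2 Two walks

A *walk* on a well-formed word has a *mode* in $\{0,1\}$ and a stack of vectors from $\Omega^C$, called *layers*. Initially the stack holds infinitely many copies of $y$. There are two walks, one for each initial mode. A walk processes block $j$, of type $t$, as follows.

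1. If its mode is not $t$, it pushes $x_j$.
2. If its mode is $t$, it pops a layer. If this layer equals $x_j$, nothing more happens. Otherwise, let $c$ be the first column, in the order of block $j$, in which they differ.
   - If $x_j[c]=x_{j-1}[c]$, the walk *halts* for good.
   - If $x_j[c]\ne x_{j-1}[c]$, the walk *switches*. It changes its mode. In the new top layer, it overwrites column $c$ and all subsequent columns, in the order of block $j$, with the entries of $x_j$.

**Lemma 7.** *A walk switches only at breaks. On an invalid word, the numbers of switches of the two walks differ by exactly one.*

*Proof.* The first statement is immediate from the definition.

Let $j$ be the first break, and let $t$ be its type. All earlier contents equal $y$. So before block $j$ neither walk has switched or halted, and both stacks consist of infinitely many copies of $y$.

The walk in mode $1-t$ pushes $x_j$. The walk in mode $t$ pops $y$ and finds a first differing column $c$. It switches, since $x_{j-1}[c]=y_c\ne x_j[c]$. Its new top layer was $y$, which agrees with $x_j$ in the columns preceding $c$. After overwriting, this layer is $x_j$.

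Both walks are now in mode $1-t$, with $x_j$ on top of infinitely many copies of $y$. They make the same moves from here on. ∎

The *transcript* of a walk consists of its initial mode, the pairs $(j,c)$ at which it switches, and the pair at which it halts, if any. Call a transcript *admissible* if it occurs on some word and its number of switches is odd and at most $B$.

For admissible $\tau$, let $E_\tau$ be the set of well-formed words on which one of the walks has transcript $\tau$. Let $E$ be the union of these sets.

**Lemma 8.** *There are at most $2(TC+1)^{B+1}$ sets $E_\tau$, and they are pairwise disjoint. The set $E$ contains no valid word, and contains every invalid word with at most $B$ breaks.*

*Proof.* An admissible transcript has an initial mode, at most $B$ switching pairs and at most one halting pair. This gives the bound.

By Lemma 7, no walk switches on a valid word. On an invalid word, exactly one walk switches an odd number of times, which gives disjointness. That number is at most the number of breaks. ∎

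## 5 Hardness for unambiguous grammars

### 5.1 The reduction

For a function $F:\Omega^C\to\{0,1\}$, define the *ideal language*
$$I_F=\{w : w\text{ is invalid}\}\ \cup\ \{w_y : F(y)=1\}.$$
A membership query to $I_F$ can be answered with at most one call to $F$. The next lemma says that a small unambiguous grammar can imitate this language.

**Lemma 9** (target specification). *There is an absolute integer constant $a$ with the following property. For every $B$, all large $\kappa$ and every key $k$, put $S=q^{aB}$. There is a random binary language $L$ such that:*

1. *$L$ is always a disjoint union of at most $S$ languages of DPDAs of size at most $S$, and has an unambiguous grammar of size at most $S$. Its words have length $m=TC\log_2q\le S$.*
2. *$L$ always agrees with $I_{F_k}$ on valid words.*
3. *On each fixed word, $L$ and $I_{F_k}$ disagree with probability at most $q^{-B^2}$.*

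We first derive the main results from this lemma.

*Proof of Theorem 1.* Suppose that a predictor runs in time $S^d$ with advantage $S^{-d}$. We may take $d$ to be a positive integer. Choose $B=3ad$, so that
$$|\Omega^C|=q^{B^2}=S^{3d}.$$
Since $B$ is constant, $S$ is polynomial in $\kappa$.

Given an oracle $F$, run the predictor on the target $I_F$, with examples $w_y$ for uniform $y\in\Omega^C$. Let $w_{y^*}$ be the final challenge. Output $1$ if the prediction equals $F(y^*)$. This takes time polynomial in $\kappa$.

Suppose that $F$ is a random function. The challenge $y^*$ is among the at most $S^d$ points already evaluated with probability at most $S^{-2d}$. Otherwise $F(y^*)$ is independent of the prediction. So we output $1$ with probability at most $1/2+S^{-2d}$.

Suppose instead that $F=F_k$. Draw $L$ from Lemma 9, independently of the run. By items 2 and 3 and a union bound, all labels in the run agree with $L$, except with probability $S^d\cdot S^{-3d}$. When they agree, the run is identical to the run on the target $L$ with the same coins and examples. By item 1, the predictor has advantage $S^{-d}$ on every possible $L$. So we output $1$ with probability at least $1/2+S^{-d}-S^{-2d}$.

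The difference is at least $S^{-d}-2S^{-2d}$. This is not negligible, contradicting pseudorandomness. ∎

*Proof of Corollary 2.* We use Angluin's sampling argument [1]. Suppose that a polynomial-time learner asks at most $J$ equivalence queries when counterexamples have length at most $m$.

Answer each such query by drawing $\lceil10\ln(10J)\rceil$ examples and returning one that is misclassified. If there is none, stop and predict with the hypothesis. The probability of stopping at a hypothesis with error above $1/10$ is at most $1/10$. So the prediction is right with probability at least $4/5$, contradicting Theorem 1.

For a context-free hypothesis, first test whether it generates a word shorter than $m$, and if so return a shortest one. This takes polynomial time. If it generates none, every counterexample of length $m$ is shortest, since the target has no shorter words. ∎

### 5.2 Constructing the target

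We now prove Lemma 9, using the following lemma, whose proof is in Section 5.3.

**Lemma 10** (transcript specification). *For each admissible $\tau$, the set $E_\tau$ is recognised by a DPDA over $\Omega$ with $O(q^{2B+5})$ states and $q+2$ stack symbols.*

*Proof of Lemma 9.* Put $H=q^B$. For each block $j$ and column $c$, choose an independent, uniformly random function $r_{j,c}:\Omega\to\mathbb Z_H$. Define
$$h_j(x)=\sum_{c=1}^{C}r_{j,c}(x[c])\pmod H.$$
A well-formed word *passes* if $h_j(x_j)=h_j(x_{j-1})$ for all $j\ge1$.

For a well-formed word $w$, let $f(w)$ be the output of the branching program for $F_k$ when its $i$-th instruction reads from the $i$-th block of the last epoch. Padding bits are read as zero. In particular, $f(w_y)=F_k(y)$.

Let $L$ consist of the well-formed words $w$ such that
$$w\text{ does not pass,}\qquad\text{or}\qquad f(w)=1,\qquad\text{or}\qquad w\in E.$$

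*Item 1.* A deterministic finite automaton with $q^{O(B)}$ states can check well-formedness, decide whether the word passes, and compute $f$. It stores its position, the letter $y_c$ of the current epoch, the register of the branching program, a few flags, and two elements of $\mathbb Z_H$. While it reads block $j$, these two elements accumulate the hash differences for $j$ and $j+1$. By Remark 6, only letters written in the input contribute to these differences.

By Lemma 8, $L$ is the disjoint union of the regular set
$$\{w\text{ well formed} : w\text{ does not pass or }f(w)=1\}$$
and the sets
$$\{w\in E_\tau : w\text{ passes and }f(w)=0\}.$$
There are $q^{O(B)}$ such sets. By Lemma 10 and a product construction, each has a DPDA of size $q^{O(B)}$. This remains true when letters are read in binary.

These DPDAs count their input and accept words of one length only, so they can be made to accept by empty stack. Proposition 4 gives an unambiguous grammar for each. Join the grammars under a new start symbol. The result is unambiguous because the languages are disjoint.

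All constants hidden in the exponents are absolute, so a suitable $a$ exists.

*Item 2.* A valid word passes and is not in $E$. Hence $w_y\in L$ exactly when $F_k(y)=1$.

*Item 3.* Neither language contains a word that is not well formed. Both contain all invalid words with at most $B$ breaks, by Lemma 8. Both also contain all invalid words that do not pass.

A disagreement is therefore possible only on a word that has more than $B$ breaks and passes. At a break $j$, the difference $h_j(x_j)-h_j(x_{j-1})$ is uniform in $\mathbb Z_H$. These differences are independent for different $j$. So a fixed word with more than $B$ breaks passes with probability at most $H^{-(B+1)}\le q^{-B^2}$. ∎

### 5.3 Constructing a DPDA for each transcript

The remaining difficulty is that a walk starts with copies of $y$ on its stack, whereas an automaton sees $y_c$ only in epoch $c$. We represent unseen entries by blanks, and show that few of them are ever needed.

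*Proof of Lemma 10.* The automaton counts its input and checks well-formedness. From $\tau$ and its position it knows the supposed mode of the walk and the next stack operation. It performs that operation and verifies that the walk would have done the same.

**Representing the stack.** A layer occupies $C$ cells. Each cell holds a letter or a blank, and a blank in column $c$ stands for $y_c$.

The automaton begins by pushing $T+1$ blank layers above a bottom marker. No walk touches more than $T+1$ of its initial layers. When writing entries of $x_j$, the automaton writes the input letters in the columns $c\le e(j)$, and blanks in the others.

Until the walk halts, each block changes the number of layers by exactly one, up or down. Block $j$ writes only in the layer that is on top afterwards. Consequently, layers at a given height are always written by blocks of the same parity. We regard the initial layers as stored in the corresponding order.

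The top layer before block $j$ is therefore stored in the order of block $j-1$, and comes off the stack in the order of block $j$. It can be compared with the input cell by cell.

Suppose that $\tau$ prescribes a switch at the $p$-th letter of block $j$. Having popped $p$ cells, the automaton pops the other $C-p$ cells of that layer by $\varepsilon$-moves. The next layer is stored in the order of block $j$. The automaton pops its top $C-p+1$ cells and writes the entries of $x_j$ from position $p$ onwards. This is exactly the prescribed overwriting.

**Comparing a cell with the input.** Consider column $c$ of block $j$.

- If $c\ge e(j)$, both the cell and $x_j[c]$ represent $y_c$, so they are equal.
- If $c<e(j)$ and the cell holds a letter, the automaton compares it with the input letter.
- If $c<e(j)$ and the cell is blank, the automaton needs $y_c$.

For the third case, the automaton keeps $y_c$ in its state for every epoch $c\le C$ in which $\tau$ has a switch. This requires at most $B$ letters. The following claim shows that no others are needed.

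**Claim 11.** *If $\tau$ has no switch in epoch $c\le C$, then no blank in column $c$ is compared after that epoch.*

*Proof.* There is nothing to prove if the walk halts by the end of the epoch. Otherwise, its mode is constant throughout the epoch. In mode $0$ it pops $2R_c$ layers and then pushes $R_c$. In mode $1$ it pushes $2R_c$ layers and then pops $R_c$.

In both cases, the top $R_c$ layers at the end were pushed during epoch $c$, so they have no blank in column $c$. Only $R_c-1$ blocks remain. Each lowers the height by at most one and is compared only with the top layer. So every layer compared later is one of these $R_c$ layers or was pushed later. No later push or overwriting puts a blank in column $c$. ◁

**Verifying the transcript.** At a popping block not listed in $\tau$, the automaton checks equality in every column.

At a listed pair $(j,c)$, it checks equality in the columns preceding $c$ and inequality in column $c$. It also checks that $x_j[c]\ne x_{j-1}[c]$ for a switch, or that $x_j[c]=x_{j-1}[c]$ for a halt. A mismatch requires $c<e(j)$, so $x_{j-1}[c]$ is an input letter by Remark 6. The automaton stored that letter when it read it, since it knows $\tau$ in advance. This requires at most $B+1$ further letters.

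After a halt, only well-formedness is checked. By induction on the blocks, all checks succeed exactly when the word lies in $E_\tau$.

The state holds at most $2B+3$ letters: the $2B+1$ described above, the letter $y_c$ of the current epoch, and the input letter being processed. The counters for the position and for the $\varepsilon$-moves contribute a factor $O((T+1)C^2)=O(q^2)$. ∎

## 6 A lower bound for deterministic pushdown automata

Notation in this section is independent of Sections 4 and 5. We construct a language that no small DPDA recognises, although a random small DPDA is almost certainly right on any fixed word.

### 6.1 The adversary

**Lemma 12** (family specification). *There is $\eta>0$ such that the following holds for all large $N$. Put $m=6N^3+3N$. There are a language $L_N\subseteq\{0,1\}^m$ and a finite family of DPDAs $M_{\mathbf j}$ such that:*

1. *Each $M_{\mathbf j}$ has the form stated in Theorem 3, and $L(M_{\mathbf j})\subseteq L_N$.*
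2. *For uniform $\mathbf j$, each word of $L_N$ is rejected by $M_{\mathbf j}$ with probability at most $e^{-N}$.*
3. *Every DPDA that agrees with $L_N$ on $\{0,1\}^m$ has size at least $2^{\eta N}$.*

*Proof of Theorem 3.* Call a DPDA *small* if its size is below $2^{\eta N}$. For each small DPDA $A$, fix a word $w(A)$ as follows. If $A$ accepts a word shorter than $m$, take a shortest one. Otherwise take a word of length $m$ on which $A$ disagrees with $L_N$, which exists by item 3.

For the target $M_{\mathbf j}$, the teacher returns $w(A)$ whenever $A$ is small and $w(A)$ is a counterexample. It is then a shortest counterexample. In all other cases the teacher gives any legal answer.

Fix the learner's coins. Consider the imaginary interaction in which membership is answered according to $L_N$, and every small hypothesis $A$ receives $w(A)$. Stop it after $2^N$ queries or at the first hypothesis that is not small.

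This interaction does not depend on $\mathbf j$. With probability at least $1-2^Ne^{-N}$, the automaton $M_{\mathbf j}$ agrees with $L_N$ on all words queried or returned. The real interaction then begins in exactly the same way, so none of these small hypotheses succeeds. Averaging over the coins gives a single $\mathbf j$ with the required probability. ∎

### 6.2 Constructing the targets

Put $K=N^2$, and let $e_i=0^{i-1}10^{N-i}$. A *header* is a word of $K$ *rounds*,
$$u=(x_1z_1e_{i_1})\cdots(x_Kz_Ke_{i_K}),\qquad x_r,z_r\in\{0,1\}^N.$$
A sequence of rounds has *value* $\sigma$ if $x_r[i_r]=\sigma$ in each of them. Thus each round is an instance of the index problem from communication complexity. The *tail* of $u$ is
$$t(u)=(0^Nz_K^R0^N)\cdots(0^Nz_1^R0^N).$$
With $X,Y_0,Y_1$ ranging over $\{0,1\}^N$, define
$$L_N=\{\,u\,X\,Y_0\,Y_1\,t(u) : u\text{ has some value }\sigma\text{, and }Y_\sigma=X^R\,\}.$$

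*Proof of Lemma 12, items 1 and 2.* For $\mathbf j\in\{1,\dots,N\}^K$, the automaton $M_{\mathbf j}$ pushes $uX$ and checks its format. In round $r$ it notes the bit $x_r[j_r]$. The first time that $i_r=j_r$, it sets $\sigma$ to this bit. If this never happens, it rejects.

It then pops $X$ against $Y_\sigma$, skipping the other word $Y_{1-\sigma}$. While reading the tail, it pops one header symbol per letter. For each round it recovers $i_r$, compares $z_r$ with the input, and checks that $x_r[i_r]=\sigma$. It also checks the zeros of the tail.

The state holds a position, an index and a constant number of bits, so there are $O(N^4)$ states. The automaton accepts exactly those words of $L_N$ with $i_r=j_r$ for some $r$. A fixed word of $L_N$ is therefore rejected with probability $(1-1/N)^{N^2}\le e^{-N}$. ∎

### 6.3 No small DPDA recognises the language

The words $z_r$ prevent an automaton from popping back to $x_r$ after it has seen $i_r$. We use this to find headers of opposite values that the automaton cannot distinguish in time.

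*Proof of Lemma 12, item 3.* Let $A$ have size $s$ and agree with $L_N$ on $\{0,1\}^m$. Call a word *live* if it is a prefix of a word of $L_N$ and ends before the tail begins. On a live word $w$, the automaton reaches a unique configuration in which it is about to read a letter. Denote this configuration by $\operatorname{conf}(w)$. Stacks are written with the top on the left.

**Claim 13.** *During the run to $\operatorname{conf}(w)$, the stack height is at most $D=(m+1)(s+1)$.*

*Proof.* Suppose that a sequence of $\varepsilon$-moves raises the height from $h$ to $h+s+1$. Consider its last visits, before that moment, to the heights $h,\dots,h+s$. Two of them have the same state and top symbol. The moves between them never inspect the lower part of the stack, so they repeat forever. This is impossible, since $A$ must read another letter.

Each sequence of $\varepsilon$-moves thus adds at most $s$ to the height, and each letter adds at most one. ◁

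We may assume that
$$2sD(m+1)<2^{N-1}-1,\tag{$*$}$$
because otherwise $s\ge2^{\Omega(N)}$ already.

Call live words $w_0,w_1$ of equal length *twins* if there are a state $p$ and stack words $\alpha\ne\varepsilon$, $\beta_0$, $\beta_1$ such that, for each $\sigma\in\{0,1\}$:

- $\operatorname{conf}(w_\sigma)=(p,\alpha\beta_\sigma)$;
- whenever $w_\sigma v$ is live, the height stays above $|\beta_\sigma|$ from $\operatorname{conf}(w_\sigma)$ to $\operatorname{conf}(w_\sigma v)$.

If $w_0,w_1$ are twins and both $w_0v$ and $w_1v$ are live, the two runs make the same moves on $v$. The extended words are then twins as well.

**Claim 14.** *There are twin headers $u_0,u_1$ with values $0$ and $1$ and with the same tail.*

*Proof.* The empty word is its own twin, with $\beta_0=\beta_1=\varepsilon$. Suppose that twins $w_0,w_1$ consist of fewer than $K$ complete rounds and have values $0$ and $1$. We extend each by one round, using the same word $z$ in both.

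Let $x\in\{0,1\}^N$ contain both bits, and let $z\in\{0,1\}^N$. Then $w_\sigma xz$ is live for both $\sigma$. In the run from $\operatorname{conf}(w_\sigma x)$ to $\operatorname{conf}(w_\sigma xz)$, take the first moment of least height.

The *signature* of $(x,z)$ consists of the state, the top symbol and the number of letters of $z$ read at that moment. It does not depend on $\sigma$, and has at most $(N+1)s$ possible values.

Let $\beta$ be the stack beneath the top symbol at that moment. It is a bottom segment of the stack of $\operatorname{conf}(w_\sigma x)$. Moreover,
$$\operatorname{conf}(w_\sigma xz)=(p',\alpha'\beta),$$
where $p'$ and $\alpha'\ne\varepsilon$ depend only on $z$ and the signature.

Call $z$ *unsafe for* $(\sigma,x)$ if the run on some live extension of $w_\sigma xz$ subsequently reaches height $|\beta|$. For each unsafe $z$, choose such an extension. At the first moment of height $|\beta|$, record the state, the height and the number of letters read. For fixed $(\sigma,x)$, this record determines the whole configuration.

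Distinct words $z,z'$ cannot have the same record. Otherwise $A$ would be in the same configuration after two live words $w_\sigma xzv$ and $w_\sigma xz'v'$ of equal length. Complete the first to a word of $L_N$. The same completion makes $A$ accept the second, although its tail does not match $z'$. Hence at most $sD(m+1)$ words $z$ are unsafe for $(\sigma,x)$.

By $(*)$, for each $x$ at least half of all $z$ are safe for both $(0,x)$ and $(1,x)$. So a single $z$ has this property for at least $2^{N-1}-1$ words $x$. By $(*)$ again, this number exceeds $(N+1)s$. Two of these words, $x\ne x'$, therefore give the same signature.

Exchanging their names if necessary, choose $i$ with $x[i]=0$ and $x'[i]=1$. Then $w_0xz$ and $w_1x'z$ are twins. Both remain live after appending $e_i$, which completes the round. ◁

Write $\operatorname{conf}(u_\sigma)=(p,\alpha\beta_\sigma)$, and let $t$ be the common tail. Put
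$$G_N=\{XX^RX^R : X\in\{0,1\}^N\}.$$
A word $g$ of length $3N$ lies in $G_N$ exactly when $A$ accepts both $u_0gt$ and $u_1gt$.

We obtain a pushdown automaton for $G_N$ as follows. It pushes $\alpha$ above a new marker and simulates $A$ from $p$, counting letters. It feeds $A$ its own input $g$, of length $3N$, and then supplies $t$ by $\varepsilon$-moves.

- If the marker is exposed before $g$ has been read, it rejects. This never happens for $g\in G_N$, because $u_0g$ and $u_1g$ are live.
- If $A$ accepts after reading $t$, with the marker still covered, it accepts.
- If the marker is exposed after $g$ has been read, it accepts exactly when $A$ would accept the unread part of $t$ from the current state with each of the stacks $\beta_0$ and $\beta_1$. The answer depends only on the state and position, so it can be built into the control.

Since $|\alpha|\le D$, Proposition 4 gives a grammar for $G_N$ in Chomsky normal form whose size is polynomial in $s$ and $m$. We finish with a standard subword argument (see [8]).

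**Claim 15.** *Such a grammar has at least $2^{N/4}/(3N^2)$ nonterminals.*

*Proof.* For each $X$, fix a parse tree of $XX^RX^R$. By repeatedly descending to a child with the longer yield, find a node whose yield has length in $(N/2,N]$. Label $X$ by the nonterminal of this node and the interval it covers. There are at most $3N^2$ labels per nonterminal.

Suppose that $X$ and $X'$ have the same label. Substituting the subtree for $X'$ into the tree for $X$ gives a word of $G_N$ that agrees with $XX^RX^R$ outside the interval.

The bit $X[i]$ occurs at positions $i$ and $3N+1-i$, and at least one of these is outside the interval. So the new word is $XX^RX^R$ itself. The words for $X$ and $X'$ therefore agree on the interval.

The interval meets at most two thirds of the word out of the three, and covers more than $N/4$ positions in one of them. Thus at most $2^{3N/4}$ words $X$ share a label. ◁

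Since $m$ is polynomial in $N$, it follows that $s\ge2^{\eta N}$ for an absolute $\eta>0$ and all large $N$. ∎

## 7 Conclusion

Unambiguity makes finite automata learnable, but under standard assumptions it does not make context-free grammars learnable. Hardness already appears for pushdown automata that guess logarithmically many bits, continue deterministically, and accept under at most one guess. Giving every production weight one shows that Theorem 1 also applies to rational-weighted context-free grammars with value queries, in contrast to weighted automata [6]. For a single DPDA, learning with DPDA hypotheses is unconditionally exponential as soon as there are two stack symbols.

Theorem 1 excludes polynomial time but gives no exponential bound. Theorem 3 lets the teacher choose among shortest counterexamples, and does not cover a teacher who must return the lexicographically first one. The main remaining question is whether a single DPDA can be predicted in polynomial time with membership queries. By Theorem 1, such an algorithm would have to rely on determinism in a way that fails for disjoint unions.
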